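\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rp}{{\triangleright}}
\newcommand{\lp}{{\triangleleft}}
\newcommand{\stp}{{\dashv}}

\title{Uncomputable Codim 1 Bifurcations of Limit Cycles\\ in DDEs and ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
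\maketitle

\begin{abstract}
The local codimension one bifurcations of limit cycles in delay differential equations (DDEs) form a short list, and each of them can be located and analyzed numerically. We prove that no such theory covers all codimension one bifurcations of limit cycles. There is a $C^1$-open set of one-parameter families of scalar DDEs with discrete delays, and one of ODEs in $\R^6$, in which a hyperbolic cycle disappears in a blue sky catastrophe while its nontrivial Floquet exponents stay away from the imaginary axis. Its period grows faster than every computable function of the inverse distance to the bifurcation. For every polynomial family with rational coefficients in this set, the bifurcation value is an uncomputable number, equivalent to the halting problem. The same construction gives robust bifurcations whose limit sets contain the subshift generated by any prescribed computable sequence. In the proof, continuation of the cycle executes a reversible Turing machine whose tape is the itinerary of the cycle.
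\end{abstract}

\section{Introduction}
A basic task in the analysis of a delay differential equation (DDE)
\begin{equation}\label{eq:intro}
\dot x(t)=f(x(t),x(t-\tau_1),\dots,x(t-\tau_m),\alpha)
\end{equation}
is to follow a hyperbolic limit cycle as the parameter $\alpha\in\R$ increases, to locate the value $\alpha_*$ where it is lost, and to identify the bifurcation that takes place there. If the cycle survives as a nonhyperbolic one, the bifurcation is generically a fold, a period-doubling or a Neimark-Sacker bifurcation, and Bosschaert, Lentjes, Spek and Kuznetsov \cite{BLSK} show how to compute its normal form. The cycle may also be lost because its period tends to infinity. In this paper we show that the task can then be impossible, and that degeneracy is not to blame. We construct an open set of families \eqref{eq:intro} in which $\alpha_*$ is uncomputable whenever $f$ is computable, although $\alpha_*$ depends $C^1$-smoothly on any further parameter. The result holds for ordinary differential equations (ODEs) as well.

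\subsection{Background, aims and challenges}
For ODEs, computational methods are now available for all generic local bifurcations of cycles of codimension one and two, see \cite{Kuz,LBK}. The question of which other codimension one bifurcations exist goes back to Problem 37 of Palis and Pugh \cite{PP}. In the formulation of \cite{SST}, it asks whether the period and the length of a cycle can tend to infinity at a finite parameter value while the cycle remains hyperbolic. Such an event is called a \emph{blue sky catastrophe}. The early examples of Fuller \cite{Ful} and Medvedev \cite{Med} are not of codimension one. Turaev and Shilnikov \cite{TS} found examples that persist under perturbation of the family, for attracting and for saddle cycles. Their catastrophes are caused by the fold of another cycle. Hence $\alpha_*$ is still found from a local test function, and the period grows like $|\alpha-\alpha_*|^{-1/2}$. Homoclinic bifurcations of equilibria have equally simple scaling laws \cite{Kuz}. It is therefore natural to expect that every robust end of a hyperbolic branch obeys some such law and can be located by some algorithm. Our aim is to disprove both expectations.

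Uncomputability is known elsewhere in dynamics. Moore \cite{Moo} represented Turing machines by smooth maps acting on products of Cantor sets. This simulation relies on an exact alignment of Cantor sets, and Cotler and Rezchikov \cite{CR} proved that Axiom A diffeomorphisms cannot be robustly Turing universal in their sense. Coronel, Rojas and Yampolsky \cite{CRY} found particular families of complex cubic polynomials with an uncomputable bifurcation locus. Gra\c{c}a and Zhong \cite{GZ} obtained basins of attraction whose uncomputability survives perturbations, by storing the tape in unbounded integer coordinates. We know of no earlier example of an uncomputable bifurcation value that is robust under perturbation of the family.

The main challenge is to store an unbounded tape in a compact region and to rewrite it in a way that no small perturbation can corrupt. We store the tape in the itinerary of the cycle, which hyperbolicity protects, and we let the machine run along the \emph{branch} instead of in time. The cycle first follows one horseshoe and then a second one with one unstable direction less. Its two itineraries are the two halves of the tape. Because the indices differ, the orbits from the first horseshoe to the second come in one-parameter families. As $\alpha$ increases, the cycle slides along such a family, and this adds and removes symbols next to the transition. Families of connecting orbits that wind around periodic orbits appear in the work of Rademacher \cite{Rad}, and a heteroclinic cycle between periodic orbits of different indices is studied in \cite{HKMO}. Here the connecting orbits are arranged to carry out the rules of a machine. A second challenge is that the branch must not fold. This forces both halves of the tape to increase lexicographically at every step, and we have to show that such machines can still compute.

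\subsection{Overview}
Section~\ref{sec:results} states the results. Section~\ref{sec:machine} constructs the machines, and Section~\ref{sec:model} turns each of them into a family of vector fields in $\R^6$. In Section~\ref{sec:cont} we continue the cycle in every nearby family and describe its limit set. Section~\ref{sec:dde} transfers these results to scalar DDEs, and Section~\ref{sec:comp} proves the statements on computability.

\section{Blue sky catastrophes and main results}\label{sec:results}
We consider the two classes of equations
\begin{align}
\dot x(t)&=f(x(t),x(t-1),\dots,x(t-14),\alpha), & x(t)&\in\R, \tag{DDE}\label{DDE}\\
\dot x(t)&=f(x(t),\alpha), & x(t)&\in\R^6. \tag{ODE}\label{ODE}
\end{align}
The state space is $X=C([-14,0],\R)$ or $\R^6$. The right-hand side belongs to $C^1(Q\times[-2,2])$, where $Q$ is a compact cube with integer vertices in $\R^{15}$ or $\R^6$. Only solutions that stay in the interior of $Q$ are considered.

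\begin{definition}
A \emph{hyperbolic blue sky catastrophe} is a continuous branch of limit cycles $\Gamma_\alpha$, $\alpha_0\le\alpha<\alpha_*<2$, with continuous minimal period $T(\alpha)$, such that:
\begin{enumerate}
\item the closure of $\bigcup_\alpha\Gamma_\alpha\times\{\alpha\}$ is compact and contains no equilibrium;
\item the trivial Floquet multiplier is simple, and all other Floquet exponents $\sigma$ satisfy $|\operatorname{Re}\sigma|\ge\sigma_0$, with $\sigma_0>0$ independent of $\alpha$;
\item $T(\alpha)\to\infty$ as $\alpha\uparrow\alpha_*$.
\end{enumerate}
Its \emph{limit set} $\cL$ consists of all accumulation points of $\Gamma_\alpha$ as $\alpha\uparrow\alpha_*$.
\end{definition}

A real number is \emph{computable} if an algorithm approximates it to any requested accuracy. A function on a cube is computable if an algorithm evaluates it to any requested accuracy from sufficiently accurate arguments \cite{Wei}. A set $A\subseteq\N=\{1,2,\dots\}$ is \emph{computably enumerable} if it is the union of a computable increasing sequence of finite sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$. Let $\chi_A$ be its characteristic sequence. Let $X_A\subseteq\{0,1\}^{\Z}$ be the subshift of all sequences whose finite subwords each occur infinitely often in $\chi_A$.

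\begin{theorem}\label{thm:universal}
Let $A$ be an infinite computably enumerable set. For each of the classes \eqref{DDE} and \eqref{ODE} there are a cube $Q$ and a nonempty open set $\cU_A\subseteq C^1(Q\times[-2,2])$ such that every $f\in\cU_A$ has a hyperbolic blue sky catastrophe with the following properties.
\begin{enumerate}
\item Exactly one orbit in $\cL$ is open in $\cL$. The flow on its $\omega$-limit set is orbit equivalent to the suspension of $X_A$.
\item If $f\in\cU_A$ depends $C^1$-smoothly on a further parameter, then so does $\alpha_*$.
\end{enumerate}
\end{theorem}

For example, $X_A$ can be the Thue--Morse subshift, a Sturmian subshift of computable slope, or the full shift. An orbit equivalence between two limit sets must match their open orbits. Thus a topological classification of codimension one bifurcations of cycles has to distinguish the suspensions of all these subshifts.

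\begin{theorem}\label{thm:main}
There is a set $A$ such that the following holds for every $f\in\cU_A$.
\begin{enumerate}
\item For every computable function $\Psi:\N\to\N$ and all $\alpha<\alpha_*$ close enough to $\alpha_*$,
\[
T(\alpha)>\Psi\Big(\Big\lceil\frac1{\alpha_*-\alpha}\Big\rceil\Big).
\]
\item If $f$ is computable, then $\alpha_*$ is Turing equivalent to the halting problem. In particular, $\alpha_*$ is not computable.
\end{enumerate}
\end{theorem}

\begin{corollary}
In both classes there are polynomial families with rational coefficients for which no algorithm decides, given a rational number $b$, whether a fixed hyperbolic cycle can be continued up to $\alpha=b$. Every polynomial two-parameter extension of such a family with rational coefficients has a $C^1$-smooth bifurcation curve of limit cycles without a single computable point.
\end{corollary}
\begin{proof}
Rational polynomials are dense in $C^1(Q\times[-2,2])$, so we can take the families in $\cU_A$. A decision procedure would compute $\alpha_*$ by bisection. If $(\alpha_*(\beta),\beta)$ were computable, the family with second parameter $\beta$ would be computable and would have a computable bifurcation value.
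\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(2) is optimal. By Lemma~\ref{lem:algorithm}, the bifurcation value of any hyperbolic blue sky catastrophe in a computable family can be computed from the halting problem. The cycles that we construct are saddles, and we make no claim about attracting cycles. \hfill$\lozenge$
\end{remark}

\section{Monotone reversible machines}\label{sec:machine}
A \emph{machine} consists of a finite totally ordered alphabet $\cA$, a finite set of states $q$, each with a sign $c_q\in\{-1,1\}$, and a finite set of \emph{rules}
\[
e:\quad l\,q\,r\ \longrightarrow\ l'\,q'\,r',
\]
where $l,r,l',r'$ are possibly empty words over $\cA$. The rule turns a configuration $L\,l\,q\,r\,R$ into $L\,l'q'r'R$. Two patterns $lqr$ and $\tilde l\tilde q\tilde r$ \emph{overlap} if $q=\tilde q$, one of $l,\tilde l$ is a suffix of the other, and one of $r,\tilde r$ is a prefix of the other. The machine is \emph{reversible} if distinct rules have neither overlapping left sides nor overlapping right sides.

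Write $\bar w$ for the reversal of a word $w$, and adjoin to $\cA$ a least symbol $-\infty$ and a greatest symbol $+\infty$. The \emph{left key} of $lqr$ is $l$ followed by $c_q\infty$. Its \emph{right key} is $\bar r$ followed by $-c_q\infty$. The machine is \emph{monotone} if every rule strictly increases both keys in the lexicographic order. The \emph{mirror machine} has the rules $\bar rq\bar l\to\bar r'q'\bar l'$ and the opposite signs. It inherits both properties.

For an infinite run, we write the $n$th configuration as $L_n\,l\,q\,r\,R_n$, where $lqr$ is the left side of the rule applied in step $n$. We put $k_n=|L_n|$ and $m_n=|R_n|$.

\begin{lemma}\label{lem:machine}
Let $A=\bigcup_jA_j$ be infinite and computably enumerable. There is a monotone reversible machine, with $0,1\in\cA$, that has an infinite run with the following properties.
\begin{enumerate}
\item $k_n\to\infty$, and $m_n\ge3k_n$ for all large $n$.
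\item For each $i$ and all large $n$, the $i$th letter of $L_n$ is $\chi_A(i)$ and the $i$th letter of $\bar R_n$ is $0$.
\item For each $i\in A_j\setminus A_{j-1}$ there is a step $n(i)$ such that $k_{n(i)}<i$, and $m_n\ge j-1$ for all $n\ge n(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a program that acts on the initial word
\[
0\,\rp\,0\;\mu_0\,\mu_1\cdots\mu_d\;0\,\stp .
\]
The program has finitely many lines. An instruction leaving a line replaces a subword $w$ by $w'$ and jumps to a line. The letters $0,1$ before $\mu_0$ are the \emph{digits}, and among them stands one pointer, $\rp$ or $\lp$. For $i\ge1$, the number of letters $\bullet$ directly after $\mu_i$ is the value of a counter. Each line carries one of the following groups of instructions:
\[
\begin{array}{ll}
\text{increment:} & \mu_i\to0\,\mu_i\,\bullet,\\
\text{decrement or detect zero:} & \mu_i\,{\bullet}\to0\,\mu_i,\qquad \mu_i\,a\to0\,\mu_i\,a\quad(a\in\{0,\mu_1,\dots,\mu_d\}),\\
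\text{move right:} & \rp\,a\to a\,\rp\quad(a\in\{0,1\}),\\
\text{reverse:} & \rp\to\lp,\\
\text{move left:} & a\,\lp\to\lp\,a\quad(a\in\{0,1\}),\\
\text{set:} & 0\,\lp\to1\,\rp.
\end{array}
\]
Counter programs compute all computable functions \cite{Min}. Hence there is a program that works through stages $j=1,2,\dots$, executes at least one instruction in each stage, and treats in stage $j$ every $i\in A_j\setminus A_{j-1}$ as follows. It moves the pointer right until at least $i$ digits precede it, reverses, moves left until exactly $i$ digits precede it, and sets. The position of the pointer is kept in a counter.

Next we record the history, as in \cite{Ben}. Redirect each instruction $I$ to a new line of its own. That line carries the single instruction $\mu_0\to0\,\mu_0\,I$, where $I$ is a new letter, and leads to the original target of $I$. This also appends a digit after each original instruction, so the pointer never runs out of digits. Now the words $w$ leaving a given line are distinct and of equal length at most $2$. The words $w'$ entering a given line are distinct and of equal length at most $3$. Whenever the run reaches a line by an instruction, the current word contains exactly one occurrence of a word leaving that line, and exactly one of a word entering it. Order the alphabet so that $0<1<\lp$ are the three greatest letters. Then the first letter of $w'$ always exceeds the first letter of $w$.

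For each line $\pi$, the machine has a state $\pi^{\leftarrow}$ of sign $1$ and a state $\pi^{\rightarrow}$ of sign $-1$. With $a,b,c$ letters and $c\ne\stp$, its rules are
\[
\begin{array}{rcll}
abc\,\pi^{\leftarrow}&\to&ab\,\pi^{\leftarrow}c &\text{if $abc$ ends with no word leaving $\pi$},\\
w\,\pi^{\leftarrow}&\to&w'\,\tilde\pi^{\rightarrow} &\text{for each instruction $w\to w'$ from $\pi$ to $\tilde\pi$},\\
ab\,\pi^{\rightarrow}c&\to&abc\,\pi^{\rightarrow} &\text{if $abc$ ends with no word entering $\pi$},\\
\pi^{\rightarrow}\stp&\to&\pi^{\leftarrow}\stp\,0^7. &
\end{array}
\]
The side conditions exclude all overlaps, and each of the four types increases both keys. Start with the state $\pi^{\leftarrow}$ of the first line just before $\stp$. The machine walks left to the unique occurrence of a word $w$, executes the instruction, returns to $\stp$, adds seven zeros, and repeats. The pointer is never the first letter, so the required contexts $ab$ always exist.

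After $J$ instructions we have $k_n\le2J+O(1)$ and $m_n\ge7(J-1)$. The machine turns right only at the pointer or at a letter $\mu_i$. The position of $\mu_0$ tends to infinity. So does that of the pointer, because each element of $A$ is treated once. This proves (1) and (2). For (3), take the step that sets digit $i$.
\end{proof}

\section{The model family}\label{sec:model}
In this section we turn the machine of Lemma~\ref{lem:machine} into a family of vector fields. As in \cite{Moo}, words are represented by points of Cantor sets. The flow is assembled by gluing hyperbolic pieces along transverse hypersurfaces, a technique familiar from \cite{BBY}.

\subsection{Two horseshoes}
Let $\nu$ be $2|\cA|+1$ plus the number of rules, and let $B$ be the closed unit disc in $\R^2$. Choose a large integer $\lambda>\max\{16,\nu^2\}$ and affine maps $\varphi_a:\R\to\R$, $a\in\cA$, of slope $1/\lambda$. We require the intervals $\varphi_a[-3,3]$ to be disjoint, to lie in $(-\frac12,\frac12)$, and to be ordered like the letters. Choose homotheties $g_a$ of $\R^2$, $a\in\cA\cup\{*\}$, with a common ratio $0<\kappa\le1/(4\lambda)$. For each state choose a disc $D_q=\eta_q+2\rho B$ with $0<\rho\le\kappa$. We require all discs $g_a(3B)$ and $D_q$ to be disjoint and to lie in the interior of $\frac12B$.

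For a word $w=a_1\cdots a_k$ over $\cA$, put $\varphi_w=\varphi_{a_1}\circ\dots\circ\varphi_{a_k}$, define $g_w$ likewise, and let $\psi_w=\varphi_w\times g_w$. Monotonicity of the left key says that
\begin{equation}\label{eq:mono}
\varphi_l(c_q)<\varphi_{l'}(c_{q'})
\end{equation}
for every rule. Let $\cC=\bigcap_k\bigcup_{|w|=k}\psi_w([-3,3]\times3B)$.

Let $\Sigma^+$ and $\Sigma^-$ be two copies of the interior of $3B\times[-3,3]\times3B$, with coordinates $z=(x,c,y)$. The partial maps
\begin{align*}
F_a^+&:(x,\varphi_ac,g_ay)\mapsto(g_ax,c,y) &&\text{from $\Sigma^+$ to $\Sigma^+$},\\
F_a^-&:(x,c,g_ay)\mapsto(g_ax,\varphi_ac,y) &&\text{from $\Sigma^-$ to $\Sigma^-$},\\
F_*&:(x,c,g_*y)\mapsto(g_*x,\kappa c,y) &&\text{from $\Sigma^-$ to $\Sigma^+$}
\end{align*}
have disjoint open domains and disjoint open images. Together they form a partial diffeomorphism $F$. Let $M_0$ be its suspension: in $(\Sigma^+\sqcup\Sigma^-)\times[-\frac12,\frac12]$ identify $(z,\frac12)$ with $(Fz,-\frac12)$, and delete the remaining boundary points. We give $M_0$ the vector field $\partial_t$ and identify $\Sigma^\pm$ with $\Sigma^\pm\times\{0\}$. Exchanging $x$ and $y$ conjugates $F_a^-$ to $(F_a^+)^{-1}$. We shall use this symmetry, together with the mirror machine, to transfer constructions from $\Sigma^+$ to $\Sigma^-$.

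\subsection{The connecting orbits}
By \eqref{eq:mono} we can fix $0<\delta<\frac16$ with $\varphi_l(c_q+3\delta)<\varphi_{l'}(c_{q'}-3\delta)$ for all rules. The next lemma attaches a tube in $(c,y)$-space to each rule. We call an equality
\begin{equation}\label{eq:coinc}
\gamma_e(s,y)=\psi_w\gamma_{\tilde e}(\tilde s,\tilde y)
\end{equation}
a \emph{coincidence}, unless $w$ is empty and $(e,s,y)=(\tilde e,\tilde s,\tilde y)$.

\begin{lemma}\label{lem:tubes}
There are smooth maps $\gamma_e:[-\delta,1+\delta]\times2B\to((-2,2)\times B)\setminus\cC$ of the form
\[
\gamma_e(s,y)=(c_e(s),\eta_e(s)+\rho_e(s)y),\qquad c_e'>0,\quad0<\rho_e\le\kappa,
\]
such that in every coincidence $s,\tilde s\notin(3\delta,1-3\delta)$, and
\begin{equation}\label{eq:ends}
\gamma_e(s,y)=\begin{cases}
\psi_l\big(c_q+s,\ \eta_q+\rho\,g_r(\theta_e(s)y)\big), & s\le3\delta,\\
\psi_{l'}\big(c_{q'}+s-1,\ \eta_{q'}+\rho\,g_{r'}(\theta_e(s)y)\big), & s\ge1-3\delta.
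\end{cases}
\end{equation}
Here $0<\theta_e\le1$ is smooth and equals $1$ outside $(2\delta,1-2\delta)$.
\end{lemma}

\begin{proof}
The \emph{boxes} $\Pi_{w,q}=\psi_w([c_q-3\delta,c_q+3\delta]\times D_q)$ have pairwise disjoint projections $g_w(D_q)$ to the $y$-plane. A point $u\in[-3,3]\times3B$ lies in a box if and only if $\psi_wu$ does. Let $h$ exceed the length of all words in the rules. The finitely many discs $g_w(D_q)$, $|w|<h$, and $g_w(3B)$, $|w|=h$, are disjoint. They cover the projections of $\cC$ and of all boxes.

We first construct the cores $\gamma_e(s,0)$ for $s\in[3\delta,1-3\delta]$. Near the endpoints, continue the formulas \eqref{eq:ends}. In between, let $c_e$ be increasing, which the choice of $\delta$ permits. Let $\eta_e$ run inside $\frac12B$ from $g_l(D_q)$ to $g_{l'}(D_{q'})$ and avoid all the other discs. The core then misses $\cC$. Since $c_e$ is increasing, it meets the boxes only at its endpoints. Only words with $|w|<h$ can occur in a coincidence of cores.

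If one side of a coincidence of cores comes from an endpoint, then so does the other. Initial and final endpoints lie on opposite faces of the boxes, so both are of the same kind. If both are initial, then $q=\tilde q$, $l=w\tilde l$ and $g_r(0)=g_{\tilde r}(0)$. The left sides of $e$ and $\tilde e$ then overlap, so $e=\tilde e$ and $w$ is empty. Final endpoints are excluded in the same way. The coincidences therefore form a compact set of interior parameter values. If $e=\tilde e$, then $w$ is nonempty, and $s\ne\tilde s$ because the fixed point of $\psi_w$ lies in $\cC$. Thus \eqref{eq:coinc} imposes three independent conditions on two unknowns $s,\tilde s$. By multijet transversality, a $C^1$-small perturbation of the cores away from their endpoints removes all coincidences.

Finally, let $\rho_e$ be a small constant on $[3\delta,1-3\delta]$, and choose $\theta_e$ to match it. By compactness these thin tubes have no coincidences among themselves and miss $\cC$. For $s\in(3\delta,1-3\delta)$ they miss all boxes, whereas the parts \eqref{eq:ends} lie in boxes. This proves the claim.
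\end{proof}

Write $\gamma_e^+=(c_e^+,\eta_e^++\rho_e^+y)$ for these tubes, and $\gamma_e^-$ for those of the mirror machine. We take the same $\delta$ for both. For $\zeta=(x,s,y)\in Z=2B\times[-\delta,1+\delta]\times2B$, put
\[
E_e^+\zeta=\big(x,\,c_e^+(s),\,\eta_e^+(s)+\rho_e^+(s)y\big)\in\Sigma^+,\qquad
E_e^-\zeta=\big(\eta_e^-(s)+\rho_e^-(s)x,\,c_e^-(s),\,y\big)\in\Sigma^-.
\]
Let $t_e(s)$ be a smooth function that equals $|l|$ for $s\le2\delta$, $0$ on $[3\delta,1-3\delta]$, and $|l'|$ for $s\ge1-2\delta$, and is monotone on the two remaining intervals. Let $\iota_e^+\zeta\in M_0$ be the point reached from $E_e^+\zeta$ after time $t_e(s)+\frac14$. It exists by \eqref{eq:ends}. Define $\iota_e^-\zeta$ symmetrically, by flowing backward from $E_e^-\zeta$. The maps $\iota_e^\pm$ are immersions transverse to the flow.

We write $(e,\zeta)\sim(\tilde e,\tilde\zeta)$ if the two pairs are equal or if, possibly after exchanging them,
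\begin{equation}\label{eq:sim}
\big(q',\,g_{\bar l'}x,\,s-1,\,g_{r'}y\big)=\big(\tilde q,\,g_{\bar{\tilde l}}\tilde x,\,\tilde s,\,g_{\tilde r}\tilde y\big).
\end{equation}
Note that \eqref{eq:sim} forces $|\tilde s|\le\delta$. It joins the end of one tube to the beginning of the next.

\begin{lemma}\label{lem:once}
The points $\iota_e^+\zeta$ and $\iota_{\tilde e}^+\tilde\zeta$ lie on the same orbit of $M_0$ if and only if they are equal, and this happens if and only if $(e,\zeta)\sim(\tilde e,\tilde\zeta)$. Their orbits are not periodic. The same holds for $\iota^-$.
\end{lemma}

\begin{proof}
The tubes miss $\cC$, so these orbits have a last point in $\Sigma^+$. If two distinct pairs give the same orbit, then $E_e^+\zeta$ and $E_{\tilde e}^+\tilde\zeta$ are related by a composition of maps $F_a^+$, which yields a coincidence. Hence \eqref{eq:ends} applies to both pairs. For $s\le3\delta$, the last point in $\Sigma^+$ is
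\[
\big(g_{\bar l}x,\ c_q+s,\ \eta_q+\rho\,g_r(\theta_e(s)y)\big),
\]
and there is an analogous formula for $s\ge1-3\delta$. By reversibility, distinct pairs of the same kind have distinct last points. For pairs of opposite kinds, equality of the last points forces $\theta_e(s)=\theta_{\tilde e}(\tilde s)=1$ and becomes \eqref{eq:sim}. Conversely, if \eqref{eq:sim} holds, both points are reached at time $\frac14$ after the common last point. The relation $\sim$ is invariant under the mirror symmetry, which gives the claim for $\iota^-$.
\end{proof}

Put $K^\pm=\bigcup_e\iota_e^\pm(Z)$ and $U^\pm=\bigcup_e\iota_e^\pm(\operatorname{int}Z)$. The sets $K^\pm$ are compact and disjoint. Near a point where two pieces of $K^\pm$ meet, both lie in the hypersurface $\Sigma^\pm\times\{\pm\frac14\}$. Hence $U^\pm$ is an embedded transverse hypersurface that is open in $K^\pm$. By Lemma~\ref{lem:once}, $\iota_e^+\zeta\mapsto\iota_e^-\zeta$ is a diffeomorphism from $U^+$ to $U^-$.

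Delete $K^+\cup K^-$ from $M_0$, and use this diffeomorphism to glue the incoming side of $U^+$ to the outgoing side of $U^-$, along one copy of $U^+$. Flow boxes provide charts across the seam. The result is a six-dimensional manifold $M$, which is Hausdorff because $K^\pm$ are closed and $U^\pm$ are embedded. It carries the smooth vector field $V_0=\partial_t$.

The region of $\Sigma^+\times(-\frac12,0)$ where $x\in g_*(3B)$ misses $K^\pm$. Let $Y$ be a multiple of $\partial_c$ with compact support in this region. We choose it equal to $b(t)\partial_c$, with $b\ge0$ and $\int b=1$, wherever $x\in g_*(2B)$, $|c|\le\frac52$ and $y\in2B$. The \emph{model family} is
\[
V_\alpha=V_0+\alpha Y,\qquad|\alpha|\le2.
\]
It has no equilibria. From now on $F_*$ denotes its transition map $(x,c,g_*y)\mapsto(g_*x,\kappa c+\alpha,y)$.

\subsection{The model cycles}
Put $I=[-\frac\delta2,1+\frac\delta2]$. The set $\Omega=\cC\cup\bigcup_{w,e}\psi_w\gamma_e^+(I\times B)$ is compact. A \emph{leg} is an orbit segment of one of the following $\nu$ types, labelled by its transition map:
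\begin{itemize}
\item $F_a^+$: from $(x,\psi_au)$ to $(g_ax,u)$, with $x\in B$ and $u\in\Omega$;
\item $F_a^-$: the mirror images of these;
\item $H_e=E_e^-\circ(E_e^+)^{-1}$: from $E_e^+\zeta$ across the seam to $E_e^-\zeta$, with $\zeta\in B\times I\times B$;
\item $F_*$: from $(x,c,g_*y)$ to its image, with $x,y\in B$ and $|c|\le2$.
\end{itemize}
No leg is interrupted by the surgery. Indeed, by Lemma~\ref{lem:once}, the $M_0$-orbit of an $F_a^+$-leg meets $K^+$ only after the leg has ended, or never if $u\in\cC$. For the same reason an $H_e$-leg meets $K^\pm$ only at the seam. The $F_*$-legs miss $K^\pm$, because points of $K^+$ come from $\Sigma^+$ and points of $K^-$ go to $\Sigma^-$. The legs thus form finitely many compact families in $M$. Their durations lie between $\frac12$ and a constant, and the transition maps are given by the stated formulas on a uniform neighborhood of the initial points.

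Consider step $n$ of the run, with rule $e$, $L=L_n=a_1\cdots a_k$ and $R=R_n=b_1\cdots b_m$. Put $p=k+m+2$ and
\[
(G_1,\dots,G_p)=(F_{a_1}^+,\dots,F_{a_k}^+,\,H_e,\,F_{b_1}^-,\dots,F_{b_m}^-,\,F_*).
\]
For $s\in I$ we solve the following system for $\alpha$ and $z_j=(x_j,c_j,y_j)$, $j\in\Z/p\Z$:
\begin{equation}\label{eq:cycle}
z_j=G_j(z_{j-1},\alpha),\qquad c_k=c_e^+(s).
\end{equation}
The $c_j$ are obtained from $c_k$, backward for $j<k$ and forward for $j>k$. The last leg then gives
\begin{equation}\label{eq:alpha}
\alpha=\varphi_L(c_e^+(s))-\kappa\,\varphi_{\bar R}(c_e^-(s)).
\end{equation}
The equations for the $x_j$, read forward, and for the $y_j$, read backward, are contractions of $B$. Hence \eqref{eq:cycle} has a unique solution made of legs, the \emph{model cycle} $(n,s)$.

For $s=1$, formula \eqref{eq:ends} gives
\[
z_0=\big(x_0,\ \psi_{Ll'}(c_{q'},\,\eta_{q'}+\rho\,g_{r'R}\,y_{p-1})\big)
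\]
and the mirror formula for $z_{p-1}$. Together with $z_0=F_*(z_{p-1},\alpha)$, these formulas determine the cycle. They involve only the configuration $Ll'q'r'R$, and they also hold for step $n+1$ at $s=0$. Therefore the model cycles $(n,1)$ and $(n+1,0)$ are the same orbit at the same parameter value.

We use only the steps $n\ge n_0$, with $n_0$ large. By Lemma~\ref{lem:machine}(1) we then have $m\ge3k$, and $k$ is large. Consequently, \eqref{eq:alpha} takes values in $(-\frac34,\frac34)$ and has a positive derivative $\lambda^{-k}(c_e^+)'-\kappa\lambda^{-m}(c_e^-)'$. Let $\cK\subseteq M$ be the closure of the union of these model cycles and of all orbits made of $F^+$-legs only. It is compact.

\begin{lemma}\label{lem:embed}
The upper box dimension of $\cK$ is less than $3$, and a neighborhood of $\cK$ embeds in $\R^6$.
\end{lemma}

\begin{proof}
A leg of one of these orbits is determined up to $O(\lambda^{-W})$ by its own label, those of the $W$ preceding and $W$ following legs, and the value of $s$ up to $\lambda^{-W}$. Hence $O(\nu^{2W}\lambda^{2W})$ balls of radius $O(\lambda^{-W})$ cover $\cK$. Its dimension is at most $2+2\log\nu/\log\lambda<3$.

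The derivatives of all transition maps belong to the group of linear maps
\[
(\delta x,\delta c,\delta y)\mapsto(\theta\,\delta x+u\,\delta c,\ \mu\,\delta c,\ \theta'\delta y+u'\delta c),\qquad\theta,\mu,\theta'>0,\quad u,u'\in\R^2.
\]
This group is contractible, so $TM/\R V_0$ is trivial and $M$ is parallelizable. After deleting points outside $\cK$, we may assume that $M$ has no compact component. By Hirsch's theorem \cite{Hir}, an open parallelizable manifold immerses in the Euclidean space of its own dimension. By \cite{SYC}, a smooth map to $\R^6$ can be made injective on a compact set of box dimension less than $3$ by an arbitrarily $C^1$-small perturbation. An immersion that is injective on $\cK$ embeds a neighborhood of $\cK$.
\end{proof}

We extend the model family from a neighborhood of $\cK$ to a cube $Q\subseteq\R^6$ in an arbitrary smooth way.

\section{Continuation in nearby families}\label{sec:cont}
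Let $\tilde V_\alpha$ be a family that is $C^1$-close to the model, jointly in the state and the parameter. Near the legs in $\cK$ it has transition maps $\tilde G_j(z,\alpha)$. Let $\varepsilon$ bound the $C^1$-distances of $\tilde V$ from $V$ and of the $\tilde G_j$ from the $G_j$. Since the legs form finitely many compact families, $\varepsilon$ is as small as we like on a sufficiently small ball $\cU_A$ around the model. In this section we prove Theorem~\ref{thm:universal} for \eqref{ODE} with this ball. Constants $C$ are independent of $n$, $s$ and $\varepsilon$, and sequences carry the supremum norm.

\subsection{The branch of limit cycles}
Let $D_j$ be the derivative of $G_j$ with respect to $z$ along a model cycle.

\begin{lemma}\label{lem:linear}
The following operators on cyclic sequences $v_j=(\delta x_j,\delta c_j,\delta y_j)$ have inverses of norm at most $C$:
\begin{enumerate}
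\item $(v,a)\mapsto\big((v_j-D_jv_{j-1}-a\,\partial_\alpha G_j)_j,\ \delta c_k\big)$;
\item $v\mapsto(\omega_jv_j-D_jv_{j-1})_j$, for all complex $\omega_j$ with $|\omega_j|\le1/(2\kappa)$ and
\[
|\omega_j|\ge2\lambda\quad(j\le k),\qquad|\omega_{k+1}|=1,\qquad|\omega_j|\ge2/\lambda\quad(j>k+1).
\]
\end{enumerate}
The same holds after a sufficiently small uniform perturbation of $D_j$ and $\partial_\alpha G_j$.
\end{lemma}

\begin{proof}
The relation $v_j=D_jv_{j-1}$ has the form
\[
\delta c_j=\mu_j\delta c_{j-1},\qquad\delta x_j=\theta_j\delta x_{j-1}+O(\delta c_{j-1}),\qquad\delta y_{j-1}=\theta_j'\delta y_j+O(\delta c_{j-1}),
\]
with $0<\theta_j,\theta_j'\le\kappa$. Here $\mu_j=\lambda$ for $j\le k$, $\mu_{k+1}\le C$, and $\mu_j\le1/\lambda$ for $j>k+1$.

In (1), solve the inhomogeneous $c$-equations backward and forward from $j=k$. Both recursions contract, apart from the single factor $\mu_{k+1}$. The $c$-equation for $j=p$ then gives $a$. In (2), we have $\mu_j/|\omega_j|\le\frac12$ for all $j\ne k+1$. Since $p$ is large, the cyclic $c$-equations are solved forward by a geometric series. In both cases the $x$-equations are then solved forward and the $y$-equations backward, with factors at most $\frac12$. The last claim follows from the Neumann series.
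\end{proof}

\begin{proposition}\label{prop:branch}
For small $\varepsilon$, all $n\ge n_0$ and all $s\in I$, system \eqref{eq:cycle} with $\tilde G_j$ in place of $G_j$ has a solution $(z^n(s),\alpha_n(s))$ within $C\varepsilon$ of the model cycle. It is $C^1$-smooth in $s$, with
\begin{equation}\label{eq:speed}
|\partial_sz^n(s)|\le C,\qquad\alpha_n'(s)\ge C^{-1}(2\lambda)^{-k_n}.
\end{equation}
There are $s_n=O(\varepsilon)$ such that the pieces $s\in[s_n,1]$ join up to a hyperbolic blue sky catastrophe. On the $n$th piece, $C^{-1}\le T/(k_n+m_n+2)\le C$.
\end{proposition}

\begin{proof}
The model maps have bounded second derivatives. By Lemma~\ref{lem:linear}(1) and the contraction principle, there is a radius $r_0>0$, independent of $n$ and $s$, such that the perturbed system has exactly one solution within $r_0$ of the model cycle. This solution lies within $C\varepsilon$ of the model cycle, is $C^1$-smooth in $s$, and satisfies the first bound in \eqref{eq:speed}. The cycle passes through the region of the $F_*$-legs once. So its minimal period is the total duration of its $p$ legs.

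Write $\tilde D_j$ for the perturbed derivatives. If $\omega_1\cdots\omega_p$ is an eigenvalue of $\tilde D_p\cdots\tilde D_1$, then the perturbed operator in Lemma~\ref{lem:linear}(2) has a kernel. Hence no eigenvalue has modulus between $(2\lambda)^k(2/\lambda)^{m+1}$ and $(2\kappa)^{1-p}$. Since $m\ge3k$ and $\lambda\ge16$, this range contains $[2^{-p},2^p]$. Thus the trivial multiplier is simple, and all other Floquet exponents satisfy $|\operatorname{Re}\sigma|\ge C^{-1}\log2$.

The derivative $v=\partial_sz^n$ satisfies $v_j-\tilde D_jv_{j-1}=\alpha_n'\,\partial_\alpha\tilde G_j$ and $\delta c_k=(c_e^+)'(s)\ge C^{-1}$. Choose
\[
\omega_j=2\lambda\quad(j\le k),\qquad\omega_{k+1}=1,\qquad\omega_j=(2\lambda)^{-k/(m+1)}\quad(j>k+1).
\]
These weights are admissible in Lemma~\ref{lem:linear}(2). Their partial products $\Omega_j$ satisfy $\Omega_j\ge1$ and $\Omega_0=\Omega_p=1$. Applying the lemma to $v_j/\Omega_j$ gives $|v_k|\le C(2\lambda)^k|\alpha_n'|$. In particular, $\alpha_n'(s)$ vanishes for no family on the segment from $V$ to $\tilde V$. It is positive for $V$, which proves \eqref{eq:speed}.

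It remains to join the pieces. The model cycles $(n,1)$ and $(n+1,0)$ are the same orbit, and its two divisions into legs differ only along a segment of bounded duration. Hence the perturbed cycle $(n,1)$ also solves the perturbed equations $z_j=\tilde G_j(z_{j-1},\alpha)$ of step $n+1$, within $C\varepsilon$ of the model cycle $(n+1,0)$. The last equation of \eqref{eq:cycle} then holds for some $s_{n+1}=O(\varepsilon)$. By uniqueness, this is the perturbed cycle $(n+1,s_{n+1})$. Put $s_{n_0}=0$. Along the joined pieces $\alpha$ increases strictly and stays in $(-1,1)$, so it has a limit $\alpha_*$. The period tends to infinity, and the cycles stay in a small neighborhood of $\cK$, where there are no equilibria.
\end{proof}

\subsection{The limit set}
\begin{proof}[Proof of Theorem~\ref{thm:universal} for \eqref{ODE}]
An orbit in $\cL$ is a limit of cycles $(n,s)$ with $n\to\infty$. Along a subsequence, the labels of the legs and the corresponding model points converge. Since $k_n,m_n\to\infty$, there are three possibilities for the two-sided sequence of labels.

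\emph{The sequence contains $F_*$.} By Lemma~\ref{lem:machine}(2) it is
\[
\dots,F_0^-,F_0^-,F_*,F^+_{\chi_A(1)},F^+_{\chi_A(2)},\dots
\]
Consider the equations $z_j=\tilde G_j(z_{j-1},\alpha)$, $j\in\Z$, with these labels, for $(z,\alpha)\in\ell^\infty\times\R$. The model has a unique bounded solution, and its linearization there is invertible. Indeed, solve the $c$-equations backward from $+\infty$ and forward from $-\infty$, obtain $\delta\alpha$ from the $F_*$-leg, and proceed as in Lemma~\ref{lem:linear}. So the perturbed equations have a unique solution near that of the model, and every limit of the cycles is this solution. Hence $\cL$ contains exactly one such orbit, the \emph{critical orbit}, and the parameter value of the solution is $\alpha_*$. Only finitely many maps $\tilde G_j$ occur, so the equations are $C^1$-smooth on $\ell^\infty$. The implicit function theorem now gives assertion (2). Legs of other types stay away from the support of $Y$, so the critical orbit is open in $\cL$.

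The maps $F_a^+$ are affine with a common hyperbolic linear part. Using a cutoff, extend their perturbations at $\alpha_*$ to $C^1$-small perturbations on $\R^5$. Then every sequence in $\cA^\Z$ labels a unique bounded orbit. This orbit is $C\varepsilon$-close to that of the model, and hence is an orbit of $\tilde V_{\alpha_*}$. These orbits form a suspended full shift. Moreover,
\begin{equation}\label{eq:shadow}
|z_0-z_0'|\le C\,2^{-W}
\end{equation}
for any two of the orbits under consideration whose legs with $|j|\le W$ have the same labels, all of type $F^+$. The same holds for $F^-$. Thus the critical orbit is forward asymptotic to an orbit of the suspended shift with future $\chi_A$, and its $\omega$-limit set is the suspension of $X_A$.

\emph{The sequence contains some $H_e$.} Vary $s$ in the approximating cycles, within the intervals $[s_n,1]$. By \eqref{eq:speed}, every neighborhood of the initial point of the $H_e$-leg contains points of $\cL\cap\Sigma^+$ with uncountably many $c$-coordinates. An orbit meets $\Sigma^+$ in a countable set, so this orbit is not open in $\cL$.

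\emph{All labels are of type $F^+$, or all are of type $F^-$.} By symmetry, we consider the first case. A point $z\in\Sigma^+$ of the orbit is a limit of points $z^{n_i}_{j_i}$ with $j_i\to\infty$ and $k_{n_i}-j_i\to\infty$. Fix $W$. Let $n_i'$ be the first step such that $k_n\ge j_i+W$ for all $n\in[n_i',n_i]$. Then $n_i'\to\infty$, and $k_{n_i'}\le j_i+W+C$ because $k_n$ has bounded increments. The first $j_i+W$ letters do not change between the steps $n_i'$ and $n_i$. Hence a subsequence of $z^{n_i'}_{j_i}(1)$ converges to a point of $\cL$ whose orbit contains an $H_e$-leg. By \eqref{eq:shadow}, this point lies within $C2^{-W}$ of $z$. Since $W$ is arbitrary, the orbit of $z$ is not open in $\cL$.
\end{proof}

\section{Realization in scalar DDEs}\label{sec:dde}
Vector fields have been realized on invariant manifolds of delay equations by Rybakowski \cite{Ryb} and, at the level of jets, by Faria and Magalh\~aes \cite{FM}. We need a version for scalar equations with discrete delays that is stable under perturbation. It combines the derivative coordinates of Takens \cite{Tak}, a Gramian feedback as in \cite{Kom}, and two standard theorems.

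\begin{itemize}
\item[(NH)] \cite{Fen} Suppose that the normal bundle of a compact invariant submanifold is contracted at an exponential rate exceeding all tangential rates. Then every $C^1$-close vector field has a $C^1$-close invariant submanifold with an exponentially contracted normal bundle.
\item[(CM)] \cite[Chapter IX]{DGVW}, \cite{VI} Suppose that a linear DDE has an exponential trichotomy with center rate below $\gamma$ and hyperbolic rates above $\gamma$. Add a nonlinearity of global $C^1$-norm $O(\epsilon)$, where $\epsilon$ is small in terms of the trichotomy constants. Then the solutions on $\R$ of growth $O(e^{\gamma|t|})$ fill the graph of a map from the center subspace to the hyperbolic subspace, of $C^1$-norm $O(\epsilon)$. The solutions of the variational equation with this growth fill the tangent bundle of the graph.
\end{itemize}

\begin{proposition}\label{prop:dde}
Let $V_\alpha$, $\alpha\in\mathbb S=\R/8\Z$, be a smooth family of nowhere vanishing vector fields on $\T^6$, and let $\mathcal N$ be a $C^1$-neighborhood of it. There are $\epsilon,\sigma_0>0$ and a smooth $f_0:\R^{15}\times\mathbb S\to\R$ with the following property. For every $f$ uniformly $C^1$-close to $f_0$, there are $\tilde V\in\mathcal N$ and a $C^1$-family of embeddings $\T^6\to X$, bounded uniformly in $f$, that map solutions of $\dot z=\epsilon\tilde V_\alpha(z)$ to solutions of \eqref{DDE}. The additional Floquet exponents of any embedded cycle satisfy $|\operatorname{Re}\sigma|\ge\sigma_0$. If $f$ depends $C^1$-smoothly on a further parameter, then locally so does $\tilde V$.
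\end{proposition}

\begin{proof}
\emph{Step 1: a scalar ODE of order $N=15$.} Regard $V$ as a vector field on the seven-dimensional manifold $\T^6\times\mathbb S$. For a smooth real function $h$, put $\Phi=(h,Vh,\dots,V^{N-1}h)$. In flow-box coordinates, the entries of $\Phi$ are distinct partial derivatives of $h$, and so are the entries of $D\Phi$. Since $N=2\cdot7+1$, multijet transversality shows that $\Phi$ is an embedding for generic $h$. Choose a smooth compactly supported $P_0$ on $\R^N\times\mathbb S$ with $P_0(\Phi,\alpha)=V^Nh$. Let $J$ be the shift $(\eta_0,\dots,\eta_{N-1})\mapsto(\eta_1,\dots,\eta_{N-1},0)$, and let $b=(0,\dots,0,1)^\top$. The manifold $\cM=\{(\Phi(z,\alpha),\alpha)\}$ is invariant under
\begin{equation}\label{eq:companion}
\dot\eta=J\eta+b\,P(\eta,\alpha),\qquad\dot\alpha=0,
\end{equation}
and carries the flow of $V$, whenever $P=P_0+P_1$ with $P_1=0$ on $\cM$.

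\emph{Step 2: normal contraction.} The normal bundle of $\cM$ is the quotient of $\R^N$ by the tangent spaces of the slices $\alpha=\text{const}$. Along an orbit in $\cM$, trivialize this bundle by the linearized flow for $P=P_0$, and let $b_t$ be the class of $b$ at time $t$. For $\omega>0$ put $\chi(t)=(1-t)e^{-2\omega t}$ and
\[
G(\tau)=\int_\tau^{\tau+1}\chi(t-\tau)\,b_tb_t^\top\,dt.
\]
This defines a smooth symmetric tensor on the normal bundle. It is positive definite. Indeed, a solution of the adjoint equation $\dot\xi=-\xi(J+b\,D_\eta P_0)$ with $\xi b=0$ on an interval satisfies $\xi J^ib=0$ for all $i$, and therefore vanishes. Since $\chi(1)=0$ and $-\chi'\ge2\omega\chi$, we have $\dot G\ge2\omega G-b_\tau b_\tau^\top$.

Choose a compactly supported $P_1$ whose derivative along $\cM$ is $v\mapsto u=-b_\tau^\top G^{-1}v$ on the normal bundle. The normal variational equation is then $\dot v=b_\tau u$, and
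\[
\frac{d}{d\tau}\,v^\top G^{-1}v\le-2u^2+u^2-2\omega\,v^\top G^{-1}v\le-2\omega\,v^\top G^{-1}v .
\]
The tangential rates do not depend on $\omega$, so (NH) applies for large $\omega$. Hence every family on $\R^N$ that is $C^1$-close to \eqref{eq:companion} has normally attracting invariant tori. A smooth tubular projection that preserves $\alpha$ maps the vector fields on these tori to a family in $\mathcal N$.

\emph{Step 3: the delay equation.} Let $\nabla\phi(\theta)=\phi(\theta)-\phi(\theta-1)$ and $L\phi=\sum_{i=1}^{N-1}\frac1i\nabla^i\phi(0)$. The equation $\dot x(t)=Lx_t$ has the characteristic function
\[
\Delta(z)=z-\sum_{i=1}^{N-1}\frac{(1-e^{-z})^i}{i}=\frac{z^N}{N}+O(z^{N+1}).
\]
It has no other zero $z$ on the imaginary axis. The real part of $\Delta(z)=0$ would make $e^z$ algebraic, and the equation itself would then make $z$ algebraic, contrary to the Hermite--Lindemann theorem. So the center subspace consists of the polynomials of degree less than $N$.

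Decompose $\phi\in X$ into such a polynomial, with derivatives $\xi_0,\dots,\xi_{N-1}$ at $0$, and a hyperbolic component $w$. A forcing term in the DDE enters the equation for $\xi_i$ with the factor $\beta_i=\operatorname{Res}_{z=0}z^i/\Delta(z)$, and $\beta_{N-1}=N$. Let $\ell_i\phi$ be the $i$th derivative at $0$ of the polynomial interpolating $\phi$ at $0,-1,\dots,1-N$. Every right-hand side of \eqref{DDE} can be written uniquely as
\[
L\phi+\frac{\epsilon^N}{N}\,\tilde P\big(\ell_0\phi,\ \epsilon^{-1}\ell_1\phi,\ \dots,\ \epsilon^{1-N}\ell_{N-1}\phi,\ \alpha\big).
\]
Let $f_0$ correspond to $\tilde P=P$. In the variables $\eta_i=\epsilon^{-i}\xi_i$ and $\tilde w=\epsilon^{1-N}w$, the argument of $\tilde P$ is $\eta+\mathcal E\tilde w$, where $(\mathcal E\tilde w)_i=\epsilon^{N-1-i}\ell_i\tilde w$. We obtain
\[
\dot\eta_i=\epsilon(J\eta)_i+\epsilon^{N-i}\frac{\beta_i}{N}\,\tilde P(\eta+\mathcal E\tilde w,\alpha),\qquad\dot\alpha=0,
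\]
while $\tilde w$ satisfies the hyperbolic part of the linear equation with forcing $\frac\epsilon N\tilde P$. In these variables the trichotomy constants are uniform in small $\epsilon$, and the nonlinearity has $C^1$-norm $O(\epsilon)$. By (CM), there is an invariant graph $\tilde w=\mathcal W(\eta,\alpha)$ with $\|\mathcal W\|_{C^1}=O(\epsilon)$. In the time $\epsilon t$, the vector field on this graph differs from \eqref{eq:companion} by $O(\epsilon+\|\tilde P-P\|_{C^1})$ in $C^1$. Fix $\epsilon$ so small that Step 2 applies for all $\tilde P$ near $P$. Generalized Floquet solutions with $|\operatorname{Re}\sigma|<\gamma$ are tangent to the graph. Together with the normal contraction from Step 2, this gives $\sigma_0$.

For a further parameter near a value $\beta^0$, substitute $\beta^0+\vartheta\sin\beta'$ with $\vartheta$ small. Then treat $\beta'\in\R/2\pi\Z$ like $\alpha$ in (CM) and (NH).
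\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal} for \eqref{DDE}]
By Lemma~\ref{lem:embed}, we may regard a neighborhood of $\cK$ as a subset of $\T^6$, and $\T^6\setminus\cK$ is connected. Extend $V_0$ from a smaller neighborhood to a vector field on $\T^6$ with finitely many zeros. These lie in a ball disjoint from $\cK$, and their indices add up to $\chi(\T^6)=0$. By Hopf's theorem they can be removed inside this ball. Cut off $Y$ outside a small neighborhood of $\cK$, and replace $\alpha$ in $V_0+\alpha Y$ by a smooth $8$-periodic function that equals $\alpha$ on $[-2,2]$. The resulting family has no zeros and agrees with the model near $\cK$.

Apply Proposition~\ref{prop:dde}, with $\mathcal N$ so small that Section~\ref{sec:cont} applies to all its members. Let $Q$ contain in its interior the closure of the set of values $(x(t),\dots,x(t-14))$ on the embedded tori. If $f$ is close to $f_0$ in $C^1(Q\times[-2,2])$, cut off $f-f_0$ near the boundary. This does not change the equation near the tori with $|\alpha|\le\frac32$. The embeddings carry the branch and its limit set to $X$, and multiply all periods by $1/\epsilon$.
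\end{proof}

\section{Computability issues}\label{sec:comp}
We first show that continuation along a hyperbolic branch is effective, as long as one stays away from its end.

\begin{lemma}\label{lem:algorithm}
Let $f$ be computable and have a hyperbolic blue sky catastrophe, and let $a\in(\alpha_0,\alpha_*)$ be rational. There is an algorithm that, given a rational $b\in(a,2]$, halts if and only if $b<\alpha_*$. If it halts, it returns an upper bound for $T(b)$.
\end{lemma}

\begin{proof}
Fix a rational $T_0>0$ below all $T(\alpha)$. For an integer $P>T(a)+2$, let $Z_P$ be the set of triples $(\alpha,T,u)$ such that $\alpha\in[a,b]$, $T\in[T_0,P]$, $u$ is $1$-periodic, and $u(t/T)$ solves the equation with arguments in $Q$. We use the maximum norm. All these $u$ have Lipschitz constant at most $CP$. So $Z_P$ is the zero set of a computable function, the residual of the integrated equation, on a compact set that has explicit finite nets of rational piecewise linear triples. By keeping the net points with small residual, one computes finite sets $Z_{P,i}$ that converge to $Z_P$ in the Hausdorff metric, such that every point of $Z_P$ is within $2^{-i}$ of $Z_{P,i}$.

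By hyperbolicity, the branch with all its phase shifts is open in the set of periodic solutions. Hence we can fix a rational triple $y_0$ and a rational $r>0$ such that some triple representing $\Gamma_a$ is within $r$ of $y_0$, and all solutions within $3r$ of $y_0$ belong to the branch. These finite data are built into the algorithm. For $2^{-i}<r$, call $(P,i)$ \emph{accepted} if no chain in $Z_{P,i}$ with steps of length at most $2^{2-i}$ leads from a point within $2r$ of $y_0$ to a point with $T\ge P-1$. The algorithm searches for an accepted pair and returns $P$.

If the period along the branch reaches $P$ at some $\alpha\in[a,b]$, then the branch provides such a chain. So acceptance implies $b<\alpha_*$ and $T(b)<P$. Conversely, let $b<\alpha_*$ and $P>\max_{[a,b]}T+2$. Then the branch over $[a,b]$ is compact and open in $Z_P$, so it has positive distance from the rest of $Z_P$. Therefore $(P,i)$ is accepted for large $i$.
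\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the set of numbers $2^e(2d+1)$ such that the $e$th Turing machine halts on input $d$. Let $A_j$ consist of those elements that are at most $j$ and for which this takes at most $j$ steps. Define the settling time
\[
S(i)=\min\{j:\ A_j\cap[1,i]=A\cap[1,i]\}.
\]
It eventually exceeds every computable function $\Theta$. Indeed, some machine $e$ halts on every input $d$, but only after more than $\max_{i\le d^2}\Theta(i)$ steps. For large $i$ and $d=\lceil\sqrt i\,\rceil$ we have $2^e(2d+1)\le i$, and hence $S(i)>\Theta(i)$.

We claim that there is an integer $C$ such that
\begin{equation}\label{eq:key}
0<\alpha_*-\alpha<C^{-1}(2\lambda)^{-i}\quad\Longrightarrow\quad S(i)\le C\,T(\alpha).
\end{equation}
Let $j=S(i)\ge1$, and choose $i'\le i$ in $A_j\setminus A_{j-1}$. The finitely many $i'$ with $n(i')\le n_0$ only affect $C$. For the others, Lemma~\ref{lem:machine}(3) and \eqref{eq:speed} show that $\alpha$ increases by at least $C^{-1}(2\lambda)^{-i}$ along piece $n(i')$ of the branch. So $\Gamma_\alpha$ belongs to a piece $n\ge n(i')$. There $m_n\ge j-1$, and \eqref{eq:key} follows from Proposition~\ref{prop:branch}.

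To prove (1), we may assume that $\Psi$ is nondecreasing. For $\alpha$ close to $\alpha_*$, let $i$ be the largest integer that satisfies the hypothesis of \eqref{eq:key}. Then $\lceil1/(\alpha_*-\alpha)\rceil\le C(2\lambda)^{i+1}$. Since $i\to\infty$ as $\alpha\uparrow\alpha_*$, eventually
\[
T(\alpha)\ge S(i)/C>\Psi\big(C(2\lambda)^{i+1}\big)\ge\Psi\big(\lceil1/(\alpha_*-\alpha)\rceil\big).
\]

To prove (2), let $f$ be computable. Given $i$ and an oracle for $\alpha_*$, find a rational $b\in(a,\alpha_*)$ with $\alpha_*-b<C^{-1}(2\lambda)^{-i}$. Lemma~\ref{lem:algorithm} computes an integer $P\ge T(b)$. By \eqref{eq:key}, $i\in A$ if and only if $i\in A_{CP}$. So $\alpha_*$ decides the halting problem. Conversely, an oracle for the halting problem decides whether the algorithm of Lemma~\ref{lem:algorithm} halts on $b$, and thus computes $\alpha_*$ by bisection.
\end{proof}

\section{Conclusion and outlook}
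We have constructed codimension one bifurcations of limit cycles that persist under all $C^1$-small perturbations of the family, that no algorithm can locate, and whose period obeys no computable scaling law. They occur in polynomial scalar DDEs and in polynomial ODEs. The Floquet exponents of the cycle give no warning of them. Validated continuation produces lower bounds that converge to $\alpha_*$, but no algorithm can supply error bounds for them that tend to zero. The computability of the local theory in \cite{BLSK,LBK} therefore does not extend to all codimension one bifurcations of limit cycles.

Three questions remain open. First, our cycles are saddles, because the strong unstable directions store half of the tape. We do not know whether the stability boundary of an attracting cycle can be robustly uncomputable. Second, the construction uses two strong stable and two strong unstable directions to keep the tubes of Lemma~\ref{lem:tubes} apart, and we do not know the least dimension in which Theorem~\ref{thm:main} holds. Third, our equations are built for the purpose. It would be interesting to find the mechanism of Section~\ref{sec:model} in a model from applications, such as the one in \cite{HKMO}.

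\end{document}
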